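# A short proof of the critical-window fluctuation theorem for the spherical SK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Landon's theorem on the free energy of the 2-spin spherical Sherrington–Kirkpatrick model near its critical temperature. It uses no contour integral, no local law or eigenvalue rigidity, and no central limit theorem for the log-determinant. The only asymptotic input from random matrix theory is the Tracy–Widom limit of the largest eigenvalue. The rest is integration by parts, a martingale, and log-concavity.

## 1. Introduction

### The theorem

Let $g_{ij}$, $1\le i,j\le N$, be independent standard normal variables. The matrix $H=-(g+g^{T})/\sqrt{2N}$ belongs to the Gaussian Orthogonal Ensemble (GOE). Denote its eigenvalues by $\lambda_1>\dots>\lambda_N$. With the spins rescaled to the unit sphere of $\mathbb R^N$, the partition function is

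$$
Z(\beta)=\int e^{h(u)}\,du,\qquad h(u)=\frac{N\beta}{2}\,u^THu=-\beta\sqrt{N/2}\,\sum_{i,j}g_{ij}u_iu_j ,
$$

where $du$ is the uniform probability measure. The free energy is $F_N(\beta)=N^{-1}\log Z(\beta)$. Put

$$
f_*(\beta)=\beta-\tfrac12\log\beta-\tfrac34,\qquad
f(\beta)=\begin{cases}\beta^2/4,&\beta\le 1,\\ f_*(\beta),&\beta\ge1.\end{cases}
$$

Throughout, $\beta$, $t$ and $\alpha$ are deterministic, may depend on $N$, and are related by

$$
\beta=1+tN^{-1/3},\qquad t=\alpha\sqrt{\log N}.
$$

Define

$$
\sigma=\sqrt{\tfrac16\log N},\qquad
X(t)=\frac{\log Z(\beta)-Nf(\beta)+\frac1{12}\log N}{\sigma},\qquad
\chi=N^{2/3}(\lambda_1-2).
$$

We write $\Rightarrow$ for convergence in law as $N\to\infty$, and $x_\pm=\max(\pm x,0)$. The symbol $O_P(1)$ denotes a tight sequence, $o_P(1)$ a sequence tending to zero in probability, and $C$ an absolute constant.

**Theorem.**

* **(a)** If $\alpha$ is bounded, then $X(t)$ is tight.
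* **(b)** If $\alpha$ is bounded and $\alpha_+\to0$, then $X(t)\Rightarrow\mathcal N(0,1)$. This includes $\alpha\to0$ and fixed $\alpha<0$.
* **(c)** If $\alpha\to\infty$ at any rate, then
$$
\frac{N(F_N(\beta)-f(\beta))+\frac1{12}\log N}{N^{1/3}(\beta-1)}\ \Rightarrow\ \tfrac12\,\mathrm{TW}_1 .
$$

This is Theorem 1.2 of Landon [L], without his assumption in (c) that $\beta$ stays bounded. Here $\mathrm{TW}_1$ is the limit law of $\chi$. The factor $\frac12$ is omitted in the original version of [L]. It agrees with [BL, JKOP2], and the omission was also noticed in [CLSX].

### Previous proofs

Baik and Lee [BL] found the fluctuations for fixed $\beta\ne1$ and predicted the critical window.

Landon [L] writes $Z$ as a contour integral and carries out steepest descent around a random saddle point. His proof uses eigenvalue rigidity and the finer edge estimates of Landon and Sosoe [LS]. The Gaussian limit is imported from Lambert and Paquette's central limit theorem for the log-determinant at the spectral edge [LP].

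Independently, Johnstone, Klochkov, Onatski and Pavlyshyn [JKOP2] showed that, for fixed $\alpha$, the limit of $X(t)$ is $\mathcal N(0,1)+\sqrt{3/2}\,\alpha_+\mathrm{TW}_1$ with independent summands. They also treat Wigner disorder. Their proof uses the contour integral, sharp one-point function estimates, and their own edge central limit theorem [JKOP1].

These are the two proofs I know of. The recent limit theorems for Ising spins at and above criticality [DH, CLSX] take the spherical result as an input.

### What is new

The proof below removes both the steepest descent analysis and the edge estimates on which it rests. It has four steps.

1. An exact identity, whose remainder has a sign, controls the overlap for $\beta\le1$ (Section 2).
2. A martingale then gives the Gaussian limit for $t\le-1$ (Section 3).
3. The same identity at $\beta=1$, combined with log-concavity, gives the dependence of $\log Z$ on $t$ as $t\to\infty$ (Section 4).
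4. A closed chain of stochastic inequalities carries the Gaussian limit across the critical point (Section 5).

I do not reprove the independence or universality statements of [JKOP2], which are not part of Landon's theorem.

Several ingredients have antecedents. The martingale is that of Comets and Neveu [CN]. Lemma 1 plays the role of Talagrand's cavity equations [T], and Proposition 3(i) is a spherical counterpart of an Ising estimate of Dey and Kang [DK]. Du and Huang [DH] control overlaps by log-concavity in a different variable. The link between spherical integrals and weighted chi-square sums is classical; see, for example, [KW].

### Results used without proof

Besides Gaussian integration by parts and Itô's formula, we use the following classical facts.

* **(F1)** The ordered GOE eigenvalues have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)\,e^{-N\sum_i\lambda_i^2/4}$ [AGZ].
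* **(F2)** $\mathbb E\lambda_1\le2$. This is the Sudakov–Fernique comparison of $u^THu$ with $2N^{-1/2}z\cdot u$, for a standard normal vector $z$ [DS].
* **(F3)** $\chi\Rightarrow\mathrm{TW}_1$ [TW]. Parts (a) and (b) use only that $\chi$ is tight.
* **(F4)** Marginals of log-concave functions are log-concave [P].
* **(F5)** A continuous local martingale $M$ with $M_0=0$ can be written as $M_s=\mathsf b([M]_s)$, where $\mathsf b$ is a standard Brownian motion on a possibly enlarged probability space [RY, Ch. V].

## 2. An exact overlap identity

Let $s=\beta^2$, so that $\mathbb E\,h(u)h(v)=\frac{Ns}{2}(u\cdot v)^2$. Let $\langle\cdot\rangle$ denote the average over independent samples $u^1,u^2,\dots$ from the Gibbs measure $e^{h(u)}du/Z$, and put $\nu=\mathbb E\langle\cdot\rangle$. Write

$$
R_{ab}=u^a\cdot u^b,\qquad R=R_{12},\qquad T_\ell=R_{1\ell}\,(R_{2\ell}-R\,R_{1\ell}).
$$

**Lemma 1.** Let $k,n\ge2$ be integers, and let $\Phi$ be a bounded nonrandom function of $u^2,\dots,u^n$. Then

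$$
(k-1)\,\nu(\Phi R^{k-2})-\big(N(1-s)+k-2\big)\,\nu(\Phi R^k)
=Ns\,\nu\Big(\Phi R^{k-1}\Big[R^3+nT_{n+1}-\sum_{\ell=3}^nT_\ell\Big]\Big).\tag{1}
$$

*Proof.* Let $\nabla$ and $\Delta$ be the spherical gradient and Laplacian in $u^1$, and put $w=u^2-Ru^1$. Then

$$
\nabla(R^k/k)=R^{k-1}w,\qquad \Delta(R^k/k)=(k-1)R^{k-2}-(N+k-2)R^k .
$$

The divergence of $e^{h(u^1)}\nabla(R^k/k)$ integrates to zero over the sphere. Hence

$$
(k-1)\,\nu(\Phi R^{k-2})-(N+k-2)\,\nu(\Phi R^k)+\nu\big(\Phi R^{k-1}\,w\cdot\nabla h(u^1)\big)=0 .
$$

For fixed spins, the Gaussian variable $w\cdot\nabla h(u^1)$ has covariance $NsR_{1\ell}(w\cdot u^\ell)=NsT_\ell$ with $h(u^\ell)$. Gaussian integration by parts, applied to the density $e^{h(u^1)+\dots+h(u^n)}/Z^n$, therefore turns the last term into

$$
Ns\,\nu\big(\Phi R^{k-1}[T_1+\dots+T_n-nT_{n+1}]\big).
$$

Since $T_1=0$ and $T_2=R-R^3$, this gives (1). ∎

**Lemma 2.** For every $H$ and every even $k\ge2$, we have $\langle R^{k-1}T_3\rangle\ge0$.

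*Proof.* Put $\phi_k(u)=\langle(u\cdot v)^k\rangle$, where the average is over one Gibbs sample $v$. Averaging over $u^2$ and $u^3$ first gives

$$
2k\,\langle R^{k-1}T_3\rangle=\langle\nabla\phi_k\cdot\nabla\phi_2\rangle .
$$

Use coordinates in which $H$ is diagonal, and let $L_{ij}=u_i\partial_j-u_j\partial_i$ be the generators of rotations. By Lagrange's identity,

$$
\nabla\phi_k\cdot\nabla\phi_2=\sum_{i<j}(L_{ij}\phi_k)(L_{ij}\phi_2).
$$

On $(u\cdot v)^k$, the action of $L_{ij}$ in $u$ is minus its action in $v$. Also $L_{ij}h(v)=N\beta(\lambda_j-\lambda_i)v_iv_j$. Integrating by parts in $v$, we obtain

$$
u_iu_j\,L_{ij}\phi_k(u)=N\beta(\lambda_j-\lambda_i)\,\big\langle x_ix_j(x_1+\dots+x_N)^k\big\rangle,\qquad x_l=u_lv_l .
$$

The last average is nonnegative. Indeed, the Gibbs measure is invariant under each sign change $v_l\mapsto-v_l$, so after expansion only monomials with all exponents even survive. The same holds for $k=2$. Thus $(L_{ij}\phi_k)(L_{ij}\phi_2)\ge0$ wherever $u_iu_j\ne0$, which is almost everywhere. ∎

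Let $\mathbf e$ be a unit eigenvector of $H$ for $\lambda_1$.

**Proposition 3.**

* **(i)** If $s<1$, then $\displaystyle \mathbb E\Big|N\langle R^2\rangle-\frac1{1-s}\Big|\le CN^{-1/4}(1-s)^{-7/4}$.
* **(ii)** If $s=1$, then $\mathbb E\langle(u\cdot\mathbf e)^2\rangle\le N^{-1/3}$.

*Proof.* (i) Put $\varepsilon=1/(N(1-s))$ and $Q=\langle R^2\rangle$. Take $\Phi=1$, $n=2$ and $k$ even in (1). The right side is nonnegative by Lemma 2, so

$$
\nu(R^k)\le(k-1)\,\varepsilon\,\nu(R^{k-2}).
$$

In particular $\nu(R^6)\le15\varepsilon^3$. Overlaps lie in $[-1,1]$. So for $m\le6$, Hölder's inequality gives $\nu(|P|)\le C\varepsilon^{m/2}$ whenever $P$ is a product of at least $m$ overlaps $R_{ab}$ with $a\ne b$.

Now take $k=2$ in (1), first with $(\Phi,n)=(1,2)$ and then with $(\Phi,n)=(R_{34}^2,4)$. Every monomial on the right contains at least three such overlaps in the first case, and at least five in the second. Therefore

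$$
\big|1-\mathbb EQ/\varepsilon\big|\le CN\varepsilon^{3/2},\qquad
\big|\mathbb EQ-\mathbb E[Q^2]/\varepsilon\big|\le CN\varepsilon^{5/2}.
$$

Together these give $\mathbb E[(Q/\varepsilon-1)^2]\le CN\varepsilon^{3/2}$. Take the square root and divide by $1-s$ to obtain (i).

(ii) For $s=1$, $\Phi=1$ and $k=n=2$, identity (1) reads

$$
\nu(R^4)+2\nu(RT_3)=1/N .
$$

Both terms are nonnegative. By Cauchy–Schwarz,

$$
\nu(R_{12}R_{13}R_{23})=\nu(RT_3)+\nu(R^2R_{13}^2)\le\nu(RT_3)+\nu(R^4)\le1/N .
$$

The matrix $\Sigma=\langle uu^T\rangle$ is positive semidefinite, so

$$
\langle R_{12}R_{13}R_{23}\rangle=\operatorname{tr}\Sigma^3\ge\langle(u\cdot\mathbf e)^2\rangle^3 .
$$

Jensen's inequality finishes the proof. ∎

## 3. The high-temperature side

Let $g_{ij}(s)$ be independent standard Brownian motions, and put

$$
W_s=\int\exp\Big(-\sqrt{N/2}\,\sum_{i,j}g_{ij}(s)u_iu_j-\frac{Ns}4\Big)\,du .
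$$

This is a positive martingale with $W_0=1$, and $W_{\beta^2}$ has the law of $Z(\beta)e^{-N\beta^2/4}$. Write $\langle\cdot\rangle_s$ for the Gibbs average at time $s$. Itô's formula gives

$$
\log W_s=M_s-\tfrac12[M]_s,\qquad
dM_s=-\sqrt{N/2}\,\sum_{i,j}\langle u_iu_j\rangle_s\,dg_{ij}(s),\qquad
d[M]_s=\tfrac N2\langle R^2\rangle_s\,ds .
$$

**Proposition 4.** If $t\le-1$ and $\alpha$ is bounded, then $X(t)\Rightarrow\mathcal N(0,1)$.

*Proof.* Let $s=\beta^2$. For large $N$ we have $N^{-1/3}\le1-s\le2|t|N^{-1/3}$. Integrating Proposition 3(i) over $[0,s]$ gives

$$
\mathbb E\,\big|[M]_s+\tfrac12\log(1-s)\big|\le CN^{-1/4}(1-s)^{-3/4}\le C .
$$

Hence $[M]_s=\sigma^2+O_P(\log\log N)$. Since $\frac1{12}\log N=\sigma^2/2$, the variable $X(t)$ has the law of

$$
\frac{M_s-\frac12[M]_s+\frac12\sigma^2}{\sigma}=\frac{M_s}{\sigma}+o_P(1).
$$

We have $[M]_s/\sigma^2\to1$ in probability. By (F5), Brownian scaling and path continuity, $M_s/\sigma=\mathsf b(\sigma^2)/\sigma+o_P(1)$. The variable $\mathsf b(\sigma^2)/\sigma$ is standard normal. ∎

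## 4. The low-temperature side

In this section the same matrix $H$ is used at all temperatures. Let $\gamma_2,\dots,\gamma_N$ be independent standard normal variables, independent of $H$. Write $\mathbb E_\gamma$ for the average over them alone, and $\mathbb E$ for the average over everything. Define

$$
S=\frac1N\sum_{j=2}^N\frac{\gamma_j^2}{\lambda_1-\lambda_j},\qquad
\xi=N^{1/3}(S-1),\qquad
G(t)=\mathbb E_\gamma\big[(t-\xi)_+^{1/2}\big].
$$

**Lemma 5.** The function $G$ is log-concave on $\mathbb R$. For $t>-N^{1/3}$, that is for $\beta>0$, it is continuously differentiable with $G,G'>0$, and

$$
Z(\beta)=A\,e^{N\beta\lambda_1/2}\,\beta^{1-N/2}\,G'(t),\qquad
\langle(u\cdot\mathbf e)^2\rangle=\frac{G(t)}{2\beta N^{1/3}G'(t)} .\tag{2}
$$

Here $A>0$ depends on $N$ and $H$ but not on $\beta$.

*Proof.* The function $(t,\gamma)\mapsto t-\xi$ is concave. Hence $(t-\xi)_+^{1/2}e^{-|\gamma|^2/2}$ is log-concave, and so is $G$ by (F4).

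Use coordinates in which $H$ is diagonal. Then

$$
h(u)=\frac{N\beta\lambda_1}2-\frac{N\beta}2\sum_{j\ge2}(\lambda_1-\lambda_j)u_j^2 .
$$

On each hemisphere $\pm u_1>0$, surface measure is $du_2\cdots du_N/|u_1|$. Substitute $u_j=\gamma_j/\sqrt{N\beta(\lambda_1-\lambda_j)}$ for $j\ge2$, so that

$$
u_1^2=1-S/\beta=\frac{t-\xi}{\beta N^{1/3}} .
$$

For $m=0,1$ we obtain

$$
Z(\beta)\,\langle u_1^{2m}\rangle
=A_0\,e^{N\beta\lambda_1/2}\,\beta^{-(N-1)/2}\;
\mathbb E_\gamma\Big[\Big(\frac{t-\xi}{\beta N^{1/3}}\Big)^{m-1/2};\ \xi<t\Big],
$$

where $A_0$ is a deterministic multiple of $\prod_{j\ge2}(\lambda_1-\lambda_j)^{-1/2}$, independent of $\beta$.

This is (2) with $A=2N^{1/6}A_0$ and with $p(t)=\frac12\mathbb E_\gamma[(t-\xi)^{-1/2};\,\xi<t]$ in place of $G'(t)$. Since $Z$ is positive and continuous, so is $p$ for $t>-N^{1/3}$. By Tonelli's theorem $G(t)=\int_{-\infty}^tp$, so $G'=p$ there. ∎

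The next lemma replaces all estimates on eigenvalue locations.

**Lemma 6.** $\mathbb E|\xi|\le6$.

*Proof.* Given $\lambda_2,\dots,\lambda_N$, fact (F1) shows that $\lambda_1$ has density proportional to $e^{-Nx^2/4}\prod_{j\ge2}(x-\lambda_j)$ on $(\lambda_2,\infty)$. This density vanishes at both ends, so its derivative integrates to zero. With (F2), this gives

$$
\mathbb ES=\frac1N\,\mathbb E\sum_{j\ge2}\frac1{\lambda_1-\lambda_j}=\frac12\,\mathbb E\lambda_1\le1 .
$$

Thus $\mathbb E\xi\le0$, and so $\mathbb E|\xi|\le2\,\mathbb E\xi_-$.

Log-concavity gives $G(t)\le G(0)\exp\big(tG'(0)/G(0)\big)$ for all $t$. Also $G(0)=\mathbb E_\gamma[\xi_-^{1/2}]$. By Hölder's inequality and Tonelli's theorem,

$$
G(0)\,\mathbb E_\gamma[\xi_-]\le\mathbb E_\gamma\big[\xi_-^{3/2}\big]=\frac32\int_{-\infty}^0G(t)\,dt\le\frac32\,\frac{G(0)^2}{G'(0)} .
$$

By (2) at $\beta=1$, this says that $\mathbb E_\gamma[\xi_-]\le3N^{1/3}\langle(u\cdot\mathbf e)^2\rangle$. Proposition 3(ii) now gives $\mathbb E\xi_-\le3$. ∎

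The function $\beta^2/4-f_*(\beta)$ vanishes at $1$ and has derivative $(\beta-1)^2/(2\beta)$. Hence

$$
N\,\big|\beta^2/4-f_*(\beta)\big|\le|t|^3\qquad\text{for }\beta\ge\tfrac12 .\tag{3}
$$

Define a random variable $B$, which does not depend on $t$, by

$$
\sigma B=\log A+\tfrac N2\lambda_1-\tfrac N4+\tfrac1{12}\log N .
$$

Taking logarithms in (2) gives the exact formula

$$
\sigma X(t)=\sigma B+\tfrac12t\chi+\log\beta+\log G'(t)+N\big(f_*(\beta)-f(\beta)\big).\tag{4}
$$

**Proposition 7.**

* **(i)** If $t\to\infty$, then $\sigma X(t)=\sigma B+\frac12t\chi+O_P(\log t)$.
* **(ii)** There is a deterministic $t_0=t_0(N)\in[-2,-1]$ such that $X(t_0)\le B+o_P(1)$.

*Proof.* (i) For all $r\ge0$ we have $|G(r)-\sqrt r|\le\mathbb E_\gamma[|\xi|^{1/2}]$, and this bound is $O_P(1)$ by Lemma 6. By concavity of $\log G$,

$$
\log\frac{G(2t)}{G(t)}\ \le\ \frac{t\,G'(t)}{G(t)}\ \le\ 2\log\frac{G(t)}{G(t/2)} .
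$$

The outer terms converge in probability to $\frac12\log2$ and $\log2$. Hence $\log G'(t)=-\frac12\log t+O_P(1)$. In (4), the last term vanishes and $0\le\log\beta\le\log(1+t)$. This proves (i).

(ii) We have

$$
\int_{-2}^{-1}\mathbb EG'(t)\,dt=\mathbb E[G(-1)-G(-2)]\le1 .
$$

Choose $t_0\in[-2,-1]$ with $\mathbb EG'(t_0)\le1$. Then $\log G'(t_0)\le G'(t_0)=O_P(1)$. Now (4), together with (3) and the tightness of $\chi$, gives $\sigma X(t_0)\le\sigma B+O_P(1)$. ∎

## 5. Proof of the theorem

For sequences of random variables, write $U\preceq V$ if

$$
\limsup_{N\to\infty}\big(\mathbb E\varphi(U_N)-\mathbb E\varphi(V_N)\big)\le0
$$

for every bounded nondecreasing Lipschitz function $\varphi$. This relation is transitive and depends only on the laws. It holds whenever $U\le V+o_P(1)$ in some coupling. If $U\preceq V\preceq U$ and $U\Rightarrow\mathcal N(0,1)$, then $V\Rightarrow\mathcal N(0,1)$, because such functions $\varphi$ approximate indicators of half-lines.

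**Crossing the critical point.** Let $\tau=\log\log N$. We claim that

$$
X(t')\preceq X(t)\qquad\text{whenever }-2\le t\le t'\le\tau .\tag{5}
$$

Let $s\le s'$ be the corresponding values of $\beta^2$. The martingale of Section 3 satisfies $\mathbb E[W_{s'}/W_s]=1$, so

$$
\log W_{s'}-\log W_s\le W_{s'}/W_s=O_P(1).
$$

By (3), replacing $Nf(\beta)$ with $N\beta^2/4$ at either temperature costs at most $\tau^3=o(\sigma)$. This proves (5).

Proposition 7 gives $X(t_0)\preceq B$ and $X(\tau)=B+o_P(1)$. So for every sequence $t\in[-1,\tau]$,

$$
X(t_0)\ \preceq\ B\ \preceq\ X(\tau)\ \preceq\ X(t)\ \preceq\ X(t_0).
$$

Since $X(t_0)\Rightarrow\mathcal N(0,1)$ by Proposition 4, we conclude that

$$
B\Rightarrow\mathcal N(0,1),\qquad\text{and}\qquad X(t)\Rightarrow\mathcal N(0,1)\ \text{ for }-1\le t\le\tau .\tag{6}
$$

**Parts (a) and (b).** Let $\alpha$ be bounded. We show that

$$
X(t)-\sqrt{3/2}\;\alpha_+\chi\ \Rightarrow\ \mathcal N(0,1).\tag{7}
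$$

Note that $\sqrt{3/2}\,\alpha_+=t_+/(2\sigma)$. By passing to subsequences, we may assume that $t$ stays in one of three ranges.

* If $t\le-1$, then (7) is Proposition 4.
* If $-1\le t\le\tau$, then $\alpha_+\chi=o_P(1)$, and (7) follows from (6).
* If $t\ge\tau$, then $\log t=o(\sigma)$. By Proposition 7(i) the left side of (7) is $B+o_P(1)$, and (6) applies.

Since $\chi$ is tight, (7) implies both (a) and (b).

**Part (c).** If $\alpha\to\infty$, then Proposition 7(i) and the tightness of $B$ give

$$
\frac{\sigma X(t)}{t}=\frac\chi2+\frac{B}{\sqrt6\,\alpha}+O_P\Big(\frac{\log t}{t}\Big)=\frac\chi2+o_P(1).
$$

By (F3), this converges in law to $\frac12\mathrm{TW}_1$. ∎

**Remark.** Two kinds of estimate that the earlier proofs import appear here as consequences. First, Lemma 6 and Jensen's inequality give

$$
\mathbb E\,\Big|\frac1N\sum_{j\ge2}\frac1{\lambda_1-\lambda_j}-1\Big|\le6N^{-1/3},
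$$

which implies the corresponding bound in probability that [L] takes from [LS]. Second, up to a deterministic constant,

$$
2\sigma B=N\lambda_1-\sum_{j\ge2}\log(\lambda_1-\lambda_j).
$$

So (6) contains a central limit theorem for a log-determinant at the spectral edge.
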